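\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QED}{\hfill$\square$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\vspace{3ex}\noindent{\Large\bf #1}\vspace{2ex}}
\newcommand{\step}[1]{\medskip\underline{#1}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1}\ \ {\sl #2}\medskip}

\begin{document}

\begin{center}
{\large\bf The numbers game, a sum of squares,\\
and a short proof of two Dynkin diagram classification results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the numbers game, a player repeatedly ``fires'' a node of an edge-weighted
graph that carries a positive number. Donnelly proved that on a connected graph,
some game started from nonnegative numbers, not all zero, can end exactly when
the graph has the type of a finite Coxeter group. For integer weights these
graphs are the Dynkin diagrams. He also showed that on these graphs every game
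ends, with a length and a final position that do not depend on the player's
choices. We give a short, self-contained proof of all of this. The main
observation is that the totals fired in one finished game express a certain
quadratic form as a sum of squares. The proof uses no Coxeter group theory, no
Perron--Frobenius theory, and no earlier theorem about the game.
\end{abstract}

\begin{center}
{\small{\bf Contents}\\[1ex]
\parbox{2.6in}{1. Introduction and main results\\
2. Proof of the main results\\
3. Comments}}
\end{center}

\heading{1.\ \ Introduction and main results}

The numbers game begins with a real number, called a population, at each node of
a finite graph. A move reverses the sign of a positive population and adds
prescribed positive multiples of its old value to the neighboring populations.
Play stops when no positive population is left. The game is due to Mozes
\cite{Mozes}, and the version with real multipliers treated here is Eriksson's
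``E-game'' \cite{ErikssonDiscrete}, \cite{ErikssonEur}.

On which graphs can a game stop if the initial populations are nonnegative and
not all zero? Donnelly answered this question in \cite{Don}. Our purpose is to
prove his answer more simply. The proof occupies Section 2, and Section 3 has an
example and a remark on the hypotheses.

Here are the precise definitions. An {\em E-generalized Cartan matrix}, or
{\em E-GCM}, is a real $n\times n$ matrix $M$ with all $M_{ii}=2$ such that, for
$i\neq j$:
\begin{itemize}
\item $M_{ij}\le 0$, and $M_{ij}=0$ exactly when $M_{ji}=0$;
\item the {\em amplitude product} $c_{ij}:=M_{ij}M_{ji}$ is either at least $4$
or equal to $4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\ge 2$.
\end{itemize}
If the entries are integers, the second condition is automatic and $M$ is a
{\em GCM}. Let $\Gamma$ be the graph on the nodes $1,\ldots,n$ with an edge $ij$
whenever $i\neq j$ and $M_{ij}\neq0$. The pair $(\Gamma,M)$ is an
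{\em E-GCM graph} (or a {\em GCM graph}). We call $m_{ij}$, when defined, the
{\em label} of the edge $ij$. On every edge, either $c_{ij}=1$ or $c_{ij}\ge2$;
edges of the second kind are {\em heavy}.

A {\em position} is a vector $\lambda\in\mathbb{R}^n$ of populations. It is
{\em dominant} if all $\lambda_i\ge0$, and {\em terminal} if all
$\lambda_i\le0$. It is legal to {\em fire} node $i$ when $\lambda_i>0$, and the
effect is
\[\lambda_j\longmapsto\lambda_j-M_{ij}\lambda_i\qquad(1\le j\le n).\]
A {\em game sequence} is a sequence of legal firings that is either infinite or
ends at a terminal position; in the latter case it {\em converges}. A connected
E-GCM graph is {\em admissible} if some game sequence from some nonzero dominant
position converges.

Two shapes suffice to describe the answer. For $1\le p\le q$, let $P(p,q;m)$
consist of two disjoint paths, with $p$ and $q$ nodes, joined end to end by an
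edge labelled $m$. For $2\le p\le q\le r$, let $Y(p,q,r)$ consist of three paths,
with $p$, $q$, and $r$ nodes, that share one end node and are otherwise
disjoint. In both shapes the constituent paths are called {\em arms}, and all
edges within the arms are labelled $3$. The {\em connected E-Coxeter graphs} are
the E-GCM graphs with the shapes in Figure 1.1.

\begin{figure}[ht]
\begin{center}
Figure 1.1: Connected E-Coxeter graphs and connected Dynkin diagrams.

\medskip
\begin{tabular}{lll}
Family & Shape & Members with integer $M$\\ \hline
$\mathcal{A}_n$ $(n\ge1)$ & a path with all labels $3$ & $A_n$\\
$\mathcal{B}_n$ $(n\ge3)$ & $P(1,n-1;4)$ & $B_n$, $C_n$\\
$\mathcal{D}_n$ $(n\ge4)$ & $Y(2,2,n-2)$ & $D_n$\\
$\mathcal{E}_n$ $(n=6,7,8)$ & $Y(2,3,n-3)$ & $E_n$\\
$\mathcal{F}_4$ & $P(2,2;4)$ & $F_4$\\
$\mathcal{H}_n$ $(n=3,4)$ & $P(1,n-1;5)$ & none\\
$\mathcal{I}_2^{(m)}$ $(m\ge4)$ & $P(1,1;m)$ & $B_2$ $(m=4)$, $G_2$ $(m=6)$
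\end{tabular}
\end{center}
\end{figure}

If $M$ has integer entries, then an edge with $c_{ij}<4$ has
$\{M_{ij},M_{ji}\}=\{-1,-c_{ij}\}$ with $c_{ij}=1$, $2$, or $3$, and its label
is $3$, $4$, or $6$. This gives the last column of the figure, which is the list
of {\em connected Dynkin diagrams}. Hence the first of the following theorems is
the integer case of the second. They are Theorems 1.1 and 1.3 of \cite{Don}.

\result{Theorem 1.1 (Donnelly)}{The admissible connected GCM graphs are exactly
the connected Dynkin diagrams. On such a graph, all game sequences from any one
position converge, and they have the same length and the same terminal position.}

\result{Theorem 1.2 (Donnelly)}{The admissible connected E-GCM graphs are exactly
the connected E-Coxeter graphs. On such a graph, all game sequences from any one
position converge, and they have the same length and the same terminal position.}

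In \cite{Don}, Theorem 1.1 is proved by constructing infinite games on a catalog
of graphs and applying Eriksson's Comparison and Strong Convergence Theorems
\cite{ErikssonDiscrete}, \cite{ErikssonEur}. The proof of Theorem 1.2 there also
uses asymmetric geometric representations, the Tits cone, the classification of
finite Coxeter groups, and separate computations on cycles; see also
\cite{DonEur}. The closest earlier work, and the simplest earlier proof we know,
is that of Donnelly and Eriksson \cite[\S4]{DE}, which builds on Eriksson's thesis
\cite{ErikssonThesis}. It avoids Coxeter groups by means of the
Perron--Frobenius theorem and a list of inadmissible families, and that paper
still quotes the Strong Convergence Theorem.

We never need to show that a game is infinite, or to pass from one initial
position to another. Instead we add up the moves of the one convergent game that
admissibility provides. A single identity, (3) below, then shows that the form
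\begin{equation}
Q(y):=2\sum_{i=1}^n y_i^2-2\sum_{\text{edges }ij}\sqrt{c_{ij}}\;y_iy_j
\qquad(y\in\mathbb{R}^n)
\end{equation}
is positive definite, whether or not $M$ is symmetrizable. Everything else
follows from this property of $Q$.

\medskip\noindent{\bf Acknowledgments}\ \
Several known ideas enter the argument, although each statement we use is proved
below. Keeping track of the total fired at each node is a familiar device from
chip-firing \cite{BLS}. The totals in Step 1 form a subadditive function, as in
Vinberg's characterization of Cartan matrices of finite type \cite{Vinberg},
\cite{HPR}, \cite[Ch.~4]{Kac}. Identity (3) is standard for symmetric matrices,
and its general form is akin to the fact that geometric symmetrization does not
increase the spectral radius of a nonnegative matrix \cite{Schwenk}. Step 2 is
Coxeter's classification \cite{Coxeter}, with a condensed version of the proof in
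\cite[Ch.~VI, \S4.1]{Bourbaki} and \cite[\S11.4]{Hum}. In Step 3, the view of
firings as reflections goes back to \cite{Mozes}, and the limit argument is
adapted from Motzkin and Schoenberg's work on linear inequalities \cite{MS}.
Step 4 is Eriksson's polygon argument \cite{ErikssonEur}, concluded in the manner
of Newman's lemma \cite{Newman}. Our contribution is to read the sum of squares
directly off the game, and to combine it with these ideas into a short complete
proof.

\heading{2.\ \ Proof of the main results}

It suffices to prove Theorem 1.2. Fix a connected E-GCM graph $(\Gamma,M)$, and
let $Q$ be the form (1).

\medskip\noindent{\em Proof that an admissible graph is an E-Coxeter graph:}

\step{Step 1: Add up the moves.}

\result{Lemma 2.1}{If $(\Gamma,M)$ is admissible, then $Q$ is positive definite.}

{\em Proof.} Take a game sequence from a nonzero dominant position $\lambda$ to a
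terminal position $\mu$, and put $\delta:=\lambda-\mu$. Then all $\delta_j\ge0$
and some $\delta_j>0$. Let $x_i\ge0$ be the sum of the populations that node $i$
holds at the moments when it is fired. Adding up the moves gives
\begin{equation}
2x_j=\delta_j+\sum_{i\neq j}|M_{ij}|\,x_i\qquad(1\le j\le n).
\end{equation}
So $x_j>0$ if $\delta_j>0$, and also if $x_i>0$ for some neighbor $i$ of $j$.
Since $\Gamma$ is connected, all $x_j$ are positive.

For $i\ne j$ set $b_{ij}:=|M_{ij}|\,x_i/x_j$, and note that
$b_{ij}b_{ji}=c_{ij}$. Multiply (2) by $y_j^2/x_j$, sum over $j$, and substitute
the result for $2\sum y_j^2$ in (1). We obtain
\begin{equation}
Q(y)=\sum_{j=1}^n\frac{\delta_j}{x_j}\,y_j^2
+\sum_{\text{edges }ij}\Bigl(\sqrt{b_{ij}}\;y_j-\sqrt{b_{ji}}\;y_i\Bigr)^2 .
\end{equation}
Thus $Q(y)\ge0$. If $Q(y)=0$, then the first sum forces $y$ to vanish at some
node, and the second forces it to vanish at every neighbor of a node where it
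vanishes. Hence $y=0$.\QED

\step{Step 2: Identify the graph.}

\result{Lemma 2.2}{The form $Q$ is positive definite if and only if $(\Gamma,M)$
is an E-Coxeter graph.}

{\em Proof.} The case $n=1$ is clear, so let $n\ge2$. Suppose first that $Q$ is
positive definite. Then $0<Q(1,\ldots,1)\le 2n-2\cdot\#\{\text{edges}\}$, so the
connected graph $\Gamma$ is a tree. Let $T$ be the node set of a subtree. The
edges $e$ that leave $T$ have distinct outer ends. Let $y$ equal $2$ on $T$,
$\sqrt{c_e}$ at the outer end of each such $e$, and $0$ elsewhere. Then
$0<Q(y)\le 8|T|-8(|T|-1)+\sum_e(2c_e-4c_e)$, and so
\begin{equation}
\sum_{e\text{ leaving }T}c_e<4.
\end{equation}
Taking $T$ to be one node shows that all degrees are at most $3$ and all $c_e<4$.
If $\Gamma$ had two heavy edges, two nodes of degree $3$, or one of each, we
could take for $T$ the shortest path joining them (possibly a single node). The
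sum in (4) would then be at least $2+2$. Therefore $\Gamma$ has shape $P(p,q;m)$
or $Y(p,q,r)$.

It remains to decide when $Q$ is positive definite for these two shapes. Consider
an arm with coordinates $z_1,\ldots,z_p$, where $z_p$ belongs to the end at which
the arm is attached. With $z_0:=0$, the form (1) of the arm alone is
\[z_p^2+\sum_{k=1}^p(z_k-z_{k-1})^2
=\Bigl(1+\frac1p\Bigr)z_p^2+\sum_{k=1}^p\Bigl(z_k-z_{k-1}-\frac{z_p}{p}\Bigr)^2 .\]
The last sum vanishes exactly when $z_k=kz_p/p$ for all $k$. Now $Q$ is obtained
by adding one such sum for each arm to
\[\Bigl(1+\frac1p\Bigr)u^2+\Bigl(1+\frac1q\Bigr)w^2-2\sqrt{c}\,uw
\qquad\text{or}\qquad
\Bigl(\frac1p+\frac1q+\frac1r-1\Bigr)u^2,\]
respectively. In the first case $u$ and $w$ are the coordinates at the ends of
the joining edge, and $c=4\cos^2(\pi/m)$. In the second case $u$ is the
coordinate at the shared node, and we have subtracted $4u^2$ because the arms
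count the term $2u^2$ three times. Hence $Q$ is positive definite exactly when
the displayed form is, that is, when
\[c<\Bigl(1+\frac1p\Bigr)\Bigl(1+\frac1q\Bigr)
\qquad\text{or}\qquad
\frac1p+\frac1q+\frac1r>1,\]
respectively.

The right side of the first inequality is $2+2/q$ if $p=1$, is $9/4$ if $p=q=2$,
and lies in $(1,2]$ otherwise. So $m=3$ (where $c=1$) allows all $p$ and $q$;
$m=4$ (where $c=2$) allows $p=1$ or $p=q=2$; $m=5$ (where $c=(3+\sqrt5)/2$ lies
between $5/2$ and $8/3$) allows $p=1$ with $q\le3$; and $m\ge6$ (where
$3\le c<4$) allows only $p=q=1$. The second inequality forces $p=2$, and then it
holds exactly when $q=2$, or $q=3$ and $r\le5$. These are the shapes of
Figure 1.1.\QED

\medskip
By Lemmas 2.1 and 2.2, an admissible graph is an E-Coxeter graph.

\medskip\noindent{\em Proof of the remaining assertions:}

\medskip
From now on $(\Gamma,M)$ is a connected E-Coxeter graph. So $\Gamma$ is a tree,
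every $m_{ij}$ is defined, and $Q$ is positive definite by Lemma 2.2.

\step{Step 3: Every game ends.}
Let $V$ be $\mathbb{R}^n$ with the inner product for which $\ip{y}{y}=Q(y)$. Its
standard basis $\alpha_1,\ldots,\alpha_n$ satisfies $\ip{\alpha_i}{\alpha_i}=2$
and $\ip{\alpha_i}{\alpha_j}=-\sqrt{c_{ij}}$ for $i\neq j$. Working outward from
one node of the tree, choose positive numbers $d_i$ such that
$d_j/d_i=\sqrt{M_{ij}/M_{ji}}$ on every edge. Then
$M_{ij}=\ip{\alpha_i}{\alpha_j}\,d_j/d_i$ for all $i$ and $j$. Identify a position
$\lambda$ with the unique $v\in V$ such that $\lambda_j=d_j\ip{v}{\alpha_j}$ for
all $j$. Node $i$ can be fired exactly when $\ip{v}{\alpha_i}>0$. Firing it
applies the orthogonal reflection
\[s_i(v):=v-\ip{v}{\alpha_i}\,\alpha_i,\]
since $d_j\ip{s_i(v)}{\alpha_j}=\lambda_j-M_{ij}\lambda_i$.

\result{Lemma 2.3}{Every game sequence converges.}

{\em Proof.} Suppose a game sequence is infinite, and let $J$ be the set of nodes
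fired infinitely often. After discarding finitely many moves, we may assume that
only nodes of $J$ are fired. Let $v_t$ be the orthogonal projection of the
position after $t$ moves onto $V_J:=\mathrm{span}\{\alpha_j\}_{j\in J}$. For
$j\in J$, this projection preserves inner products with $\alpha_j$ and commutes
with $s_j$. Also $v_0\ne0$, since the first move is legal. Thus
\[\|v_t\|=\|v_0\|>0\qquad\text{and}\qquad v_t=v_0-\sum_{j\in J}\xi_j(t)\,\alpha_j,\]
where each $\xi_j(t)$ is nondecreasing in $t$. The $v_t$ are bounded and the
$\alpha_j$ are linearly independent, so the $\xi_j(t)$ are bounded. Hence $v_t$
tends to a limit $v_\infty\in V_J$, with $\|v_\infty\|=\|v_0\|>0$.

For $j\in J$, the number $\ip{v_t}{\alpha_j}$ is positive just before, and
negative just after, each of the infinitely many firings of $j$. So
$\ip{v_\infty}{\alpha_j}=0$ for all $j\in J$. This gives $v_\infty=0$, a
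contradiction.\QED

\medskip
In particular, $(\Gamma,M)$ is admissible.

\step{Step 4: The choices do not matter.}

\result{Lemma 2.4}{Suppose distinct nodes $i$ and $j$ can both be fired from a
position $v$. Then the alternating sequences $(i,j,i,\ldots)$ and
$(j,i,j,\ldots)$ of length $m:=m_{ij}$ are legal from $v$ and lead to the same
position.}

{\em Proof.} Put $\theta:=\pi/m$, so that $\ip{\alpha_i}{\alpha_j}=-2\cos\theta$.
Let $a:=\ip{v}{\alpha_i}>0$ and $b:=\ip{v}{\alpha_j}>0$. The numbers
\[f_k:=\frac{a\sin k\theta+b\sin(k-1)\theta}{\sin\theta}\]
satisfy $f_0=-b$, $f_1=a$, and $f_{k+1}=2f_k\cos\theta-f_{k-1}$. Apply
$s_i,s_j,s_i,\ldots$ to $v$ in turn. By induction, just before the $k$th
reflection the inner products with $\alpha_i$ and $\alpha_j$ are $f_k$ at the node
whose turn it is and $-f_{k-1}$ at the other node. For $1\le k\le m$ the two sines
in the numerator are nonnegative and not both zero, so $f_k>0$. Thus the first
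sequence is legal, and by symmetry so is the second.

The map $s_is_j$ rotates the plane spanned by $\alpha_i$ and $\alpha_j$ through
$2\pi/m$ and fixes its orthogonal complement. So $(s_is_j)^m$ is the identity,
which means that the two alternating products of length $m$ are equal.\QED

\step{Conclusion.}
By Lemma 2.3, every game sequence has an {\em outcome}: the pair consisting of its
length and its terminal position. Call a position {\em ambiguous} if two game
sequences from it have different outcomes. We claim that from an ambiguous
position $v$, some legal firing leads to another ambiguous position.

If not, then the outcome of a game sequence from $v$ depends only on its first
move. Given two different legal first moves $i$ and $j$, follow the two sequences
of Lemma 2.4 to their common endpoint, and finish both games in the same way.
These two games have the same outcome. So all first moves give the same outcome,
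and $v$ is not ambiguous. This proves the claim.

An ambiguous position would therefore yield an infinite game sequence,
contradicting Lemma 2.3. So no position is ambiguous, and Theorems 1.1 and 1.2
are proved.\QED

\heading{3.\ \ Comments}

To illustrate Step 1, take the diagram $B_2$ with $M_{12}=-1$ and $M_{21}=-2$. The
game
\[(1,0)\longrightarrow(-1,1)\longrightarrow(1,-1)\longrightarrow(-1,0)\]
has $x=(2,1)$ and $\delta=(2,0)$. So $b_{12}=2$ and $b_{21}=1$, and (3) reads
\[2y_1^2+2y_2^2-2\sqrt2\,y_1y_2=y_1^2+\bigl(\sqrt2\,y_2-y_1\bigr)^2 .\]

The proof also shows where Eriksson's condition on the amplitude products is
needed. Lemma 2.1 does not use it. The deduction that $\Gamma$ is a tree uses only
that $c_{ij}\ge1$ on every edge, and Step 3 uses only that $\Gamma$ is a tree and
$Q$ is positive definite. So suppose the products on the edges of a connected
graph are arbitrary real numbers at least $1$. Then admissibility, positive
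definiteness of $Q$, and convergence of all game sequences remain equivalent. The
particular values $4\cos^2(\pi/m)$ matter only for the explicit list in Step 2
and for the uniqueness of the outcome in Step 4.

\end{document}
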